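\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{bm,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\w}{\bm{w}}
\newcommand{\vv}{\bm{v}}
\newcommand{\y}{\bm{y}}
\newcommand{\hw}{\hat{\bm{w}}}
\newcommand{\hv}{\hat{\bm{v}}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bA}{\bm{A}}
\newcommand{\st}{\geq_{\mathrm{st}}}
\newcommand{\Pfa}{P_{\mathrm{fa}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Adaptive Radar Detection Beyond Invariance:\\
Universal Finite-Sample Laws for Convex Filter Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

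\begin{abstract}
This paper considers adaptive detection in Gaussian disturbance with unknown
covariance matrix, when the filter minimizes the sample output power under an
arbitrary convex constraint or penalty. Such designs include diagonal loading
and worst-case robust beamforming, and in general no invariance argument
applies to them. We prove that the classical laws of the invariant theory
nevertheless hold as worst cases, in finite samples and for every covariance
matrix. First, the threshold of the adaptive matched filter controls the false
alarm probability of every convex design. Second, the loss factor under any
convex constraint is stochastically no worse than the Reed--Mallett--Brennan
law with one snapshot fewer. The extra snapshot is necessary for complex data
and unnecessary for real data. Third, a closed-form threshold based on the
observed degrees of freedom controls false alarms whatever the number of
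channels, and is asymptotically exact. All three results come from an identity
that relates the distributions of the filter at different sample sizes.
\end{abstract}

\section{Introduction}

\subsection{Motivation and Related Works}

\IEEEPARstart{T}{wo} exact results underlie the design of adaptive radar
receivers with $N$ channels and $K$ training snapshots. Reed, Mallett and
Brennan (RMB) \cite{RMB} showed that sample matrix inversion retains a
Beta-distributed fraction of the optimal Signal-to-Interference-plus-Noise
Ratio (SINR), so that $K\approx2N$ snapshots suffice for a $3$~dB loss. Robey
\emph{et al.} \cite{AMF} showed that the associated detector, the Adaptive
Matched Filter (AMF), has a Constant False Alarm Rate (CFAR). The first result
tells how much training is needed and the second how to set the threshold.
Neither requires any knowledge of the disturbance covariance.

Both facts are explained by invariance. Building on the model of Kelly and
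Forsythe \cite{KF}, Ciuonzo, De Maio and Orlando \cite{CDO} derived a maximal
invariant statistic, together with its distribution, for signals and
deterministic interference lying in known subspaces. Their group acts
transitively on the covariance matrices, and this is why invariant detectors
are CFAR.

However, many filters used in practice fall outside this framework. Short
training records and uncertain steering vectors are handled by diagonal
loading \cite{Carlson}, norm constraints \cite{Cox}, or worst-case optimization
over a convex set of signatures \cite{VGL,LSW,LB}. These devices destroy the
invariance, and the resulting distributions depend on the unknown covariance.
It is then natural to ask whether a training rule and a threshold valid for
all covariances still exist.

The available answers are partial. Exact loss distributions for particular
filters are surveyed in \cite{Besson}, diagonal loading is analyzed for large
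arrays in \cite{ML}, and first-order minimax bounds for a known steering vector
are given in \cite{CCS}. Loaded detectors that are approximately CFAR in
low-rank interference were proposed in \cite{ASG}. Recently, Zhou and Xie
\cite{ZX} obtained a loaded AMF that is CFAR in the limit $N/K\to c\in(0,1)$,
for covariances with spectrum bounded away from zero and infinity. For real
Gaussian regression, comparison inequalities give asymptotically sharp error
bounds under convex constraints \cite{OTH}. Bellec \cite{Bellec} proved that
generalized cross-validation \cite{CW} estimates the out-of-sample error of
convex penalized least squares with relative error $O(K^{-1/2})$, with
unspecified constants, when $N/K$ is bounded and the problem is suitably
strongly convex. Exact null distributions can also be obtained by letting the
cell under test enter the weights through the total scatter matrix
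\cite{Lauter}, but this changes the filter. To our knowledge, no finite-sample
counterpart of the RMB and AMF laws has been available for general convex
designs.

\subsection{Summary of the Contributions and Paper Organization}

The results below hold for every covariance matrix. No smoothness is required
of the constraint or of the penalty.
\begin{itemize}
\item Among all convex designs, the AMF has the largest false alarm probability
at every threshold (Theorem~\ref{thm:amf}).
\item Under any convex constraint, the SINR loss factor stochastically
dominates the RMB law for $K-1$ snapshots, and $K-1$ cannot be replaced by $K$
(Theorem~\ref{thm:rmb}).
\item An explicit data-dependent threshold guarantees any prescribed false
alarm probability. It does not involve $N$, covers loaded designs with $K<N$,
and is asymptotically exact (Theorem~\ref{thm:df}).
\item Any two convex hypotheses on the mean can be discriminated with $K+1$
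snapshots at least as well as two known points at the same distance can be with
$K$ snapshots (Proposition~\ref{prop:convex}).
\item For real data, sample matrix inversion is exactly the worst case among
all convex constraints (Proposition~\ref{prop:real}).
\end{itemize}

The proofs start from a Kac--Rice change of variables \cite{AW} for the joint
law of the filter and its subgradient. This pair was used for the fixed-design
Lasso in \cite{QZ}. We expand the Jacobian into nonnegative terms, in the spirit
of the conic Steiner formula \cite{MT}, and index them by the types of real
subspaces of $\C^N$ familiar from Hermitian integral geometry \cite{BF}. The
step that we believe to be new is the following. The mixing measures in this
expansion are unknown, but they do not depend on the sample size. The fact that
the total probability is one \emph{at every sample size} therefore determines
all the moments of a suitable pivot.

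Sec.~\ref{sec:form} sets up the problem and Sec.~\ref{sec:laws} states the main
theorems. Sec.~\ref{sec:char} gives the stochastic representations behind them,
and Sec.~\ref{sec:cases} treats special cases. Sec.~\ref{sec:concl} concludes.
The longer proofs are in the Appendices.

\emph{Notation} - Bold letters denote vectors and matrices, $(\cdot)^\dagger$
is the conjugate transpose, and $x_+=\max\{x,0\}$. The rising factorial is
$(x)_h=\Gamma(x+h)/\Gamma(x)$. The symbols $\mathcal{CN}$, $\mathcal{G}(a)$ and
$\mathcal{B}(a,b)$ denote the proper complex Gaussian, unit-scale Gamma and
Beta laws, and $\Phi$ is the standard normal distribution function. We write
$U\st V$ if $\Pr\{U>x\}\geq\Pr\{V>x\}$ for all $x$, and use the same symbol for
laws. Convexity in $\C^N$ refers to the real inner product
$\langle\bm{x},\y\rangle=\re\bm{x}^\dagger\y$, whereas $\w^\perp$ is the complex
orthogonal complement. Empty products equal one.

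\section{Problem Formulation}\label{sec:form}

Let $N\geq2$. We observe a primary vector $\bm{z}\in\C^N$ and secondary data
$\bX\in\C^{N\times K}$, and consider the test
\begin{equation}
\begin{cases}
\mathcal{H}_0: & \bm{z}=\bm{u}+\bm{n}\\
\mathcal{H}_1: & \bm{z}=b\,\bm{a}+\bm{u}+\bm{n}
\end{cases}
\end{equation}
where:
\begin{itemize}
\item $\bm{n}$ and the columns of $\bX$ are independent
$\mathcal{CN}(\bm{0},\bR)$ vectors, with $\bR$ positive definite and unknown;
\item the interference $\bm{u}$ is an unknown element of a known complex
subspace $\mathcal{J}$, possibly $\{\bm{0}\}$;
\item the amplitude $b\neq0$ is unknown, and the signature $\bm{a}$ belongs to a
known convex set $\mathcal{A}$.
\end{itemize}

A \emph{convex design} is a fixed closed proper convex function
$f:\C^N\to\mathbb{R}\cup\{+\infty\}$ that is not minimized at the origin. With
$\bS=\bX\bX^\dagger$, it defines the filter and the detection statistic
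\begin{equation}\label{eq:filter}
\hw=\arg\min_{\w}\,\{\w^\dagger\bS\w+2f(\w)\},\qquad
t=\frac{|\hw^\dagger\bm{z}|^2}{\hw^\dagger\bS\hw}.
\end{equation}
The design is \emph{well posed with $n$ snapshots} if $n\geq N$ or if $f$ is
strongly convex, as happens with any amount of diagonal loading. It is a
\emph{constraint design} if $f$ vanishes on a nonempty closed convex set
$\mathcal{W}\not\ni\bm{0}$ and is infinite elsewhere. Whenever false alarms are
discussed, we assume that $f$ is finite only on vectors orthogonal to
$\mathcal{J}$, so that the filter rejects $\bm{u}$.

Put $\hv=\bS\hw$ and
\begin{equation}\label{eq:grho}
g=\frac{\hw^\dagger\hv}{\hw^\dagger\bR\hw},\qquad
\rho=\frac{(\hw^\dagger\hv)^2}{(\hw^\dagger\bR\hw)(\hv^\dagger\bR^{-1}\hv)},
\qquad
L=\frac{\min_{\w\in\mathcal{W}}\w^\dagger\bR\w}{\hw^\dagger\bR\hw}.
\end{equation}
The last quantity is defined for constraint designs. It is the \emph{loss
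factor} relative to the filter that obeys the same constraints and knows $\bR$.
The first governs false alarms. Indeed, under $\mathcal{H}_0$ and given $\bX$,
the product $g\,t$ is a unit exponential variable. Hence, for any threshold
$\tau$ depending only on $\bX$,
\begin{equation}\label{eq:pfa}
\Pfa=\Pr\{t>\tau\mid\mathcal{H}_0\}=\E\{e^{-\tau g}\}.
\end{equation}

Finally, we measure how much the filter adapts to the training data.
Appendix~\ref{app:mix} shows that, for a well-posed design, $\hw$ is almost
surely (a.s.) differentiable in $\bX$, with
$\mathrm{d}\hw=-\bA(\mathrm{d}\bS\,\hw)$ for a real-linear map $\bA$. This
relation determines $\bA$ on $\hw^\perp$. The \emph{observed degrees of freedom}
are
\begin{equation}\label{eq:d}
d=\tfrac12\Tr_{\mathbb{R}}[\bA\bS_\perp],\qquad
\bS_\perp=\bS-\frac{\hv\hv^\dagger}{\hw^\dagger\hv},
\end{equation}
where the trace is taken on $\mathbb{R}^{2N}$. Since the range of $\bS_\perp$
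lies in $\hw^\perp$, $d$ is computable from the data. It satisfies
$0\leq d\leq\min\{N,K\}-1$.

Replacing $\bX$ by $\bR^{-1/2}\bX$ and $f(\w)$ by $f(\bR^{-1/2}\w)$ leaves $g$,
$\rho$, $L$ and $d$ unchanged. Although an individual design is not invariant,
the class of all convex designs is. We therefore take $\bR=\bI$ in the proofs.

\section{Universal Laws}\label{sec:laws}

\subsection{False alarm probability}

\begin{thm}\label{thm:amf}
Let $K\geq N$, and let $G_0\sim\mathcal{G}(K-N+1)$ and
$\rho_0\sim\mathcal{B}(K-N+2,N-1)$ be independent. For every convex design and
every $\bR$, we have $g\st G_0\rho_0$. Consequently, for every constant
$\tau\geq0$,
\begin{equation}\label{eq:amf}
\Pfa\leq\E\{(1+\tau\rho_0)^{-(K-N+1)}\}.
\end{equation}
\end{thm}
\begin{IEEEproof}
See Sec.~\ref{sec:g}.
\end{IEEEproof}
We add two comments.
\begin{itemize}
\item The right side of (\ref{eq:amf}) is the false alarm probability of the
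AMF \cite{AMF}, which is the design $\mathcal{W}=\{\w:\w^\dagger\bm{a}=1\}$. The
bound is thus attained for all $N$, $K$, $\bR$ and $\tau$.
\item The elementary lower bound on $g$ is the least eigenvalue of
$\bR^{-1}\bS$. For large arrays it is about $K(1-\sqrt{N/K})^2$, while
$G_0\rho_0\approx K(1-N/K)^2$. At $K=2N$ the two thresholds differ by $4.6$~dB.
\end{itemize}

\subsection{SINR loss}

\begin{thm}\label{thm:rmb}
Let $K\geq N$. For every constraint design and every $\bR$,
\begin{equation}\label{eq:rmb}
L\geq\rho\st\mathcal{B}(K-N+1,N-1).
\end{equation}
Moreover, for every $K\geq N$ there are $\mathcal{W}$ and $\bR$ for which $L$
does not stochastically dominate the RMB law $\mathcal{B}(K-N+2,N-1)$.
\end{thm}
\begin{IEEEproof}
See Sec.~\ref{sec:rho} for (\ref{eq:rmb}) and Appendix~\ref{app:sharp} for the
last statement.
\end{IEEEproof}
In particular $\E\{L\}\geq(K-N+1)/K$. Thus $K\geq2N-2$ snapshots keep the
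average loss within $3$~dB under \emph{any} convex constraint. The classical
rule for a single linear constraint is $K\geq2N-3$.

\subsection{A threshold that does not depend on the dimension}

The AMF threshold is conservative for strongly regularized filters, and it is
unavailable when $K<N$. The next result removes both limitations. For an integer
$1\leq k<K$, define
\begin{equation}\label{eq:gamma}
\psi_k(x)=\prod_{s=0}^{2k-1}\Big(1-\frac{x}{K-1-s/2}\Big)_{\!+},\qquad
\gamma_k(x)=\Big[\frac{\Gamma(K)}{\Gamma(K-k)}\,\psi_k(x)\Big]^{1/k}.
\end{equation}

\begin{thm}\label{thm:df}
Consider a convex design that is well posed with $K-k$ snapshots. Fix
$\alpha\in(0,1)$ and put $\kappa=(k/e)\,\alpha^{-1/k}$. For every $N$ and every
$\bR$,
\begin{equation}\label{eq:moment}
\E\{(\gamma_k(d)/g)^k\}\leq1,
\end{equation}
and the detector that decides $\mathcal{H}_1$ when $\gamma_k(d)\,t>\kappa$ has
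$\Pfa\leq\alpha$.

Furthermore, fix $k$ and $\alpha$, and take any sequence of such problems
$(N,K,\bR,f)$ along which $K-d\to\infty$ in probability. Then
$g/\gamma_k(d)\to1$ in probability and $\Pfa\to e^{-\kappa}$. This limit equals
$\alpha$ when $\alpha=e^{-k}$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:df}.
\end{IEEEproof}
The following remarks concern the use of this threshold.
\begin{itemize}
\item One should take $k$ close to $\ln(1/\alpha)$. For $\alpha=10^{-6}$ and
$k=14$, the limit is $e^{-\kappa}\approx0.9988\,\alpha$.
\item For a fixed filter we have $d=0$, and the exact threshold on $t$ is
$\alpha^{-1/K}-1$. With the above values and $K=100$, the threshold
$\kappa/\gamma_k(0)$ exceeds it by $0.04$~dB.
\item When $K-d$ is large, $\gamma_k(d)\approx K(1-d/K)^2$, which is the
correction of generalized cross-validation \cite{CW,Bellec}. Inequality
(\ref{eq:moment}) contains no unspecified constant, so it can be used at the
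very small levels required in radar.
\end{itemize}

\section{Statistical Characterization of the Filter}\label{sec:char}

In this section $\bR=\bI$ and $m=N-1$. We keep $f$ fixed, let the number $n$ of
snapshots vary, and write $\E_n$ for the corresponding expectation. As in
(\ref{eq:grho}), $g$ and $\rho$ are regarded as functions of a pair $(\w,\vv)$
with $\w^\dagger\vv>0$.

\subsection{Changing the sample size}

A \emph{type} is a pair $(q,l)$ of nonnegative integers with $q+l\leq m$. It
stands for a real subspace $\C^q\oplus\mathbb{R}^l$ of $\C^m$, whose real
dimension is $j=2q+l$. To each type we attach the polynomial
\begin{equation}\label{eq:Q}
Q_{q,l}(n)=\prod_{s=0}^{q-1}(n-s)(n-1-s)\ \prod_{s=0}^{l-1}(n-1-q-s/2).
\end{equation}
At an integer $n\geq1$, it is positive if $j\leq2(n-1)$ and zero otherwise.

\begin{prop}\label{prop:mix}
For every convex design there are nonnegative measures $\mu_{q,l}$ on
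$\{(\w,\vv):\w^\dagger\vv>0\}$, not depending on $n$, with the following
properties. Whenever the design is well posed with $n$ snapshots, a random type
can be defined jointly with $\bX$ so that, for all measurable $F\geq0$,
\begin{equation}\label{eq:mix}
\E_n\{F(\hw,\hv)\,\mathbf{1}_{\mathrm{type}=(q,l)}\}
=\frac{Q_{q,l}(n)}{\Gamma(n)}\int F\,g^ne^{-g/\rho}\,\mathrm{d}\mu_{q,l},
\end{equation}
and $\E_n\{j\mid\bX\}=2d$. For a constraint design, the image of $\mu_{q,l}$
under $(g,\rho)$ has the product form
\begin{equation}\label{eq:hom}
g^{m-j-1}\,\mathrm{d}g\ \bar{\mu}_{q,l}(\mathrm{d}\rho).
\end{equation}
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:mix}.
\end{IEEEproof}

From now on, $(q,l)$ inside an expectation denotes the random type. Apply
(\ref{eq:mix}) with $K$ snapshots and $F=g^{n-K}$, and again with $n$ snapshots
and $F=1$. Summing over the types gives
\begin{equation}\label{eq:master}
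\E_K\Big\{g^{\,n-K}\,\frac{Q_{q,l}(n)}{Q_{q,l}(K)}\Big\}
\leq\frac{\Gamma(n)}{\Gamma(K)},
\qquad\text{with equality if }K\geq N.
\end{equation}
Indeed, the only terms lost are those with $Q_{q,l}(K)=0$, and there are none
when $K\geq N$. The design has disappeared from the right side. The next lemma
allows us to read the polynomial weights as moments.

\begin{lem}\label{lem:V}
Let $r(n)$ be a ratio of products of factors of the form $n+c$, all positive at
$n=K$. Suppose that each factor of the numerator can be paired with a distinct
factor of the denominator that is no larger. Then there is a random variable
$V\in(0,1]$ with $\E\{V^h\}=r(K+h)/r(K)$ for all $h\geq0$.
\end{lem}
\begin{IEEEproof}
A pair of factors with values $A\geq B>0$ at $n=K$ contributes
\[
\frac{1+h/A}{1+h/B}=\frac{B}{A}+\Big(1-\frac{B}{A}\Big)\frac{B}{B+h}.
\]
This is the $h$th moment of a mixture of the constant $1$ and
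$\mathcal{B}(B,1)$. An unpaired factor of the denominator is the case
$A=\infty$. Take the product of independent variables of this kind.
\end{IEEEproof}

\subsection{Stochastic representation of $g$}\label{sec:g}

Let $K\geq N$. The function
\[
\frac{Q_{q,l}(n)}{Q_{m,0}(n)}
=\frac{\prod_{s=0}^{l-1}(n-1-q-s/2)}{\prod_{s=0}^{m-q-1}(n-1-q-s)(n-q-s)}
\]
satisfies the hypothesis of Lemma~\ref{lem:V}: since $l\leq m-q$, we can pair
$n-1-q-s/2$ with $n-1-q-s$. Given the type, draw the corresponding $V$
independently of the data. We have
$Q_{m,0}(n)=\Gamma(n+1)\Gamma(n)/[\Gamma(n-m+1)\Gamma(n-m)]$. Hence
(\ref{eq:master}) with $n=K+h$ yields, for $h=0,1,2,\ldots$,
\[
\E\{(gV)^h\}=\frac{\Gamma(K+h)}{\Gamma(K)}\,\frac{Q_{m,0}(K)}{Q_{m,0}(K+h)}
=(K-m)_h\,\frac{(K-m+1)_h}{(K+1)_h}.
\]
These are the moments of $G_0\rho_0$. They determine its law, because its moment
generating function is finite near the origin. We conclude that
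\begin{equation}\label{eq:pivotg}
gV\ \text{has the same law as}\ G_0\rho_0 .
\end{equation}
Since $V\leq1$, this gives $g\st G_0\rho_0$. Inequality (\ref{eq:amf}) follows
from (\ref{eq:pfa}) by averaging over $G_0$, and Theorem~\ref{thm:amf} is proved.

\subsection{Stochastic representation of $\rho$}\label{sec:rho}

Consider now a constraint design with $K\geq N$. Integrating out $g$ in
(\ref{eq:mix}) by means of (\ref{eq:hom}), we find that the joint law of $\rho$
and the type, with $n\geq N$ snapshots, is
\[
T_{q,l}(n)\,\rho^{\,n+m-j}\,\bar{\mu}_{q,l}(\mathrm{d}\rho),\qquad
T_{q,l}(n)=Q_{q,l}(n)\,\frac{\Gamma(n+m-j)}{\Gamma(n)}.
\]
Its total mass is one for $n=K+h$, so that
\begin{equation}\label{eq:masterrho}
\E_K\{\rho^h\,T_{q,l}(K+h)/T_{q,l}(K)\}=1,\qquad h=0,1,2,\ldots
\end{equation}
Put $x=n-m$ and $p=m-q\geq l$. Then $\Gamma(n)=\Gamma(x)\,(x)_m$ and
$\Gamma(n+m-j)=\Gamma(x)\,(x)_{2p-l}$. The first product in (\ref{eq:Q}) equals
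$(x)_m(x)_{m+1}/[(x)_p(x)_{p+1}]$. Therefore
\[
T_{q,l}(n)\,\frac{\Gamma(n-m)}{\Gamma(n)}
=\frac{x+m}{x+p}\ \prod_{s=0}^{l-1}\frac{x+p-1-s/2}{x+p-1-s}\
\prod_{s=0}^{p-l-1}\frac{x+p+s}{x+s}.
\]
In each fraction the numerator is at least as large as the denominator, so
Lemma~\ref{lem:V} applies. Given the type, draw the corresponding $V'$
independently of the data. Then (\ref{eq:masterrho}) reads
$\E\{(\rho V')^h\}=(K-m)_h/(K)_h$. A law on $[0,1]$ is determined by its
moments, and hence
\begin{equation}\label{eq:pivotrho}
\rho V'\sim\mathcal{B}(K-N+1,N-1).
\end{equation}

It remains to compare $L$ with $\rho$. Optimality of $\hw$ means that
$\langle\hv,\w-\hw\rangle\geq0$ for all $\w\in\mathcal{W}$. By the
Cauchy--Schwarz inequality,
\[
\|\w\|^2\geq(\hw^\dagger\hv)^2/\|\hv\|^2=\rho\,\|\hw\|^2,\qquad\w\in\mathcal{W}.
\]
Thus $L\geq\rho\geq\rho V'$, which proves (\ref{eq:rmb}).

\section{The Universal Laws in Special Cases}\label{sec:cases}

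\subsection{Point-like target with subspace interference}

Suppose that $f$ is finite only within a complex subspace of dimension
$N'\geq2$. The compression of $\bS$ to that subspace is again a Wishart matrix,
so the bounds on $g$, $\Pfa$ and $L$ hold with $N'$ in place of $N$. In
particular, one may use $N'=N-\dim\mathcal{J}$.

For a known signature and
$\mathcal{W}=\{\w\perp\mathcal{J}:\w^\dagger\bm{a}=1\}$, the statistic $t$ is
the first component of the maximal invariant of \cite{CDO} for one primary
vector and a one-dimensional signal subspace. Its distribution, given there,
attains (\ref{eq:amf}) with $N'$ in place of $N$. The invariant problem is
therefore the least favorable one among all convex designs that reject the same
interference.

\subsection{Diagonal loading}

Let $\mathcal{J}=\{\bm{0}\}$, and let $f(\w)=\delta\|\w\|^2/2$ on
$\{\w^\dagger\bm{a}=1\}$ with $\delta>0$. With $\bm{G}=(\bS+\delta\bI)^{-1}$,
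direct differentiation gives
\[
\hw=\frac{\bm{G}\bm{a}}{\bm{a}^\dagger\bm{G}\bm{a}},\qquad
\bA=\bm{G}-\frac{\bm{G}\bm{a}\bm{a}^\dagger\bm{G}}{\bm{a}^\dagger\bm{G}\bm{a}},
\qquad d=\Tr[\bA\bS_\perp]\leq\Tr[\bm{G}\bS],
\]
where $\Tr$ is the usual complex trace. By Theorem~\ref{thm:df}, the detector
\begin{equation}
\gamma_k(d)\,\frac{|\bm{a}^\dagger\bm{G}\bm{z}|^2}
{\bm{a}^\dagger\bm{G}\bS\bm{G}\bm{a}}\
\underset{\mathcal{H}_0}{\overset{\mathcal{H}_1}{\gtrless}}\
\frac{k}{e}\,\alpha^{-1/k}
\end{equation}
has $\Pfa\leq\alpha$ for all $N$, all $K>k$, all $\delta>0$ and all $\bR$.

Jensen's inequality, applied to the $K$ eigenvalues of $\bX^\dagger\bX$, gives
$K-d\geq K^2\delta/(\Tr\bS+K\delta)$. Since $\E\{\Tr\bS\}=K\Tr\bR$, the limit
$\Pfa\to e^{-\kappa}$ holds whenever $K\delta/(\Tr\bR+\delta)\to\infty$. It also
holds whenever $K-N\to\infty$. The latter case contains the regime of \cite{ZX}
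and needs no condition on the spectrum of $\bR$.

\subsection{Uncertain signature}\label{sec:robust}

Suppose that $\mathcal{A}$ is at a positive distance from $\mathcal{J}$, and let
\[
\mathcal{W}=\{\w\perp\mathcal{J}:\re\w^\dagger\bm{a}\geq1\
\text{for all }\bm{a}\in\mathcal{A}\},\qquad
D^2=\inf_{\bm{c}\in\mathcal{A}+\mathcal{J}}\bm{c}^\dagger\bR^{-1}\bm{c}.
\]
For balls and ellipsoids, this gives the robust beamformers of
\cite{VGL,LSW,LB}. Let $\bm{c}_\star$ attain $D^2$ in the closure of
$\mathcal{A}+\mathcal{J}$. Then $\bR^{-1}\bm{c}_\star/D^2\in\mathcal{W}$, and
the Cauchy--Schwarz inequality shows that
$\min_{\mathcal{W}}\w^\dagger\bR\w=D^{-2}$. By Theorem~\ref{thm:rmb},
\[
\frac{1}{D^2}\inf_{\bm{a}\in\mathcal{A}}
\frac{|\hw^\dagger\bm{a}|^2}{\hw^\dagger\bR\hw}\geq L\st\mathcal{B}(K-N+1,N-1).
\]
Thus the worst-case SINR converges to its optimal value at the RMB rate,
whatever the shape and size of $\mathcal{A}$.

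If $K-N\to\infty$, the above Beta variable divided by $1-N/K$ tends to one in
probability, and so does $g/\gamma_k(d)$. Up to a vanishing term, the detector of
Theorem~\ref{thm:df} then detects every $\bm{a}\in\mathcal{A}$ with at least the
probability of a clairvoyant square-law matched filter with $\Pfa=e^{-\kappa}$
and SINR $|b|^2D^2(1-N/K)$.

\subsection{Arbitrary convex hypotheses}

Now let the mean of $\bm{z}$ belong to $\mathcal{C}_0$ under $\mathcal{H}_0$
and to $\mathcal{C}_1$ under $\mathcal{H}_1$. These are nonempty convex sets at
Mahalanobis distance $D>0$, so the interference need not fill a subspace. When
$\bR$ is known, such a problem is no harder than testing two points at distance
$D$ \cite{GJN}. The adaptive counterpart is as follows. Define
\[
\mathcal{W}=\{\w:\re\w^\dagger\bm{c}\geq1\ \text{for all }
\bm{c}\in\mathcal{C}_1-\mathcal{C}_0\},\qquad
\varepsilon_n(D)=\E\big\{\Phi\big(-D\sqrt{B_n/2}\big)\big\},
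\]
where $B_n\sim\mathcal{B}(n-N+2,N-1)$.

\begin{prop}\label{prop:convex}
Let $K\geq N$, and decide $\mathcal{H}_1$ when
$\re\hw^\dagger\bm{z}>\tfrac12+\sup_{\bm{c}\in\mathcal{C}_0}\re\hw^\dagger\bm{c}$.
For every $\bR$ and every admissible mean, the error probability is at most
$\varepsilon_{K-1}(D)$.

Conversely, let $\mathcal{C}_0$ and $\mathcal{C}_1$ be two distinct points. For
any test, the supremum of the error probability over both hypotheses and over
all $\bR$ giving distance $D$ is at least $\varepsilon_K(D)$.
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:convex}.
\end{IEEEproof}

\subsection{Real data}

\begin{prop}\label{prop:real}
Suppose that the data and the filter are real and that $K\geq N$. Let
$\rho_1\sim\mathcal{B}\big(\frac{K-N+2}{2},\frac{N-1}{2}\big)$ be independent
of a $\chi^2_{K-N+1}$ variable. Then $g\st\chi^2_{K-N+1}\,\rho_1$ for every
convex design, and $L\st\rho_1$ for every constraint design. Both comparisons
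are equalities in law when $\mathcal{W}$ is a hyperplane.
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:real}.
\end{IEEEproof}
As an example, consider $K\geq p+2$ independent observations of a response and
$p$ regressors with a centered nondegenerate joint Gaussian law. Take
$\w=(1,-\bm{\beta}^T)^T$, with $\bm{\beta}$ in any closed convex set, which need
not contain the true coefficients. The expected prediction error of constrained
least squares is then at most $\E\{1/\rho_1\}=(K-1)/(K-p-1)$ times that of the
best element of the set. Ordinary least squares attains this factor.

\section{Conclusions}\label{sec:concl}

Invariance yields exact distributions for subspace models, and we have shown
that these distributions bound the behavior of all convex designs. The AMF
threshold remains valid without modification. The RMB rule remains valid at the
price of one snapshot. A threshold based on the observed degrees of freedom
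controls false alarms even with fewer snapshots than channels.

The scope of these results is limited in three ways. At finite $K$, our
thresholds bound the false alarm probability and do not make it constant. The
design must be fixed before the training data are seen, although the active
constraints and their multipliers may depend on the data. Finally, we have
treated a single filter. Jointly optimized banks of filters, which would be
needed for the multidimensional signal subspaces of \cite{CDO}, are left open.

\appendices

\section{Derivation of the Mixture Representation}\label{app:mix}

This appendix proves Proposition~\ref{prop:mix}. We identify $\C^N$ with
$\mathbb{R}^{2N}$, and all determinants and transposes are real.

For $\bX$ in an open set of full measure, the objective in (\ref{eq:filter}) is
strongly convex. There $\hw$ is the unique solution of
$-\bS\w\in\partial f(\w)$, and monotonicity of $\partial f$ shows that it is
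locally Lipschitz in $\bX$. Moreover, $\bX^\dagger\hw\neq\bm{0}$ a.s. Indeed,
$\bX^\dagger\hw=\bm{0}$ implies that $\hw$ minimizes $f$. If $\bS$ is
nonsingular, it also implies $\hw=\bm{0}$, which is excluded. If $f$ is strongly
convex, its minimizer is a fixed nonzero vector, and $\bX^\dagger$ annihilates it
with probability zero.

\emph{Step 1: The set of possible solutions.} For $\y\in\C^N$ let
\[
\w(\y)=\arg\min_{\w}\{\tfrac12\|\w-\y\|^2+f(\w)\},\qquad\vv(\y)=\w(\y)-\y .
\]
By Moreau's theorem \cite{Moreau}, $\y\mapsto(\w,\vv)$ is a bijection onto
$\{(\w,\vv):-\vv\in\partial f(\w)\}$, and $\w(\cdot)$ is the $1$-Lipschitz
gradient of a convex function. Its derivative thus exists almost everywhere and
lies in the compact convex set $\mathcal{P}$ of real symmetric matrices with
eigenvalues in $[0,1]$. The point $\hat{\y}=\hw-\hv$ belongs a.s. to
\[
\mathcal{Y}=\{\y:\ \re\w^\dagger\vv>0,\ \im\w^\dagger\vv=0\}.
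\]
Where $\w(\cdot)$ has derivative $\bP$, the function $\im\w^\dagger\vv$ has
gradient $-\bm{\nu}$, with
\[
\bm{\nu}=(\bI-\bP)(\ii\w)+\bP(\ii\vv).
\]
At a point of $\mathcal{Y}$, we have $\bm{\nu}\neq\bm{0}$ for \emph{every}
$\bP\in\mathcal{P}$. Otherwise $\ii\w=\bP(\ii\y)$ and $\ii\vv=(\bP-\bI)(\ii\y)$,
which would give $\langle\w,\vv\rangle\leq0$. These vectors $\bm{\nu}$ therefore
form a compact convex set that misses the origin. By the Lipschitz implicit
function theorem \cite[Sec.~7.1]{Clarke}, $\mathcal{Y}$ is locally the graph of a
Lipschitz function of $2N-1$ variables. Let $\sigma$ be its surface measure.

For $\sigma$-almost every $\y$, the differential of $\w(\cdot)$ along
$\mathcal{Y}$ is the restriction to the tangent space of some
$\bP=\bP(\y)\in\mathcal{P}$, measurable in $\y$. To see this, mollify
$\w(\cdot)$, compose with a local parametrization of $\mathcal{Y}$, and apply
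the chain rule. The derivative matrices of the mollified maps lie in
$\mathcal{P}$, and so does a weak-$*$ limit of them. We fix such a choice of
$\bP$. Differentiating $\im\w^\dagger\vv=0$ shows that $\bm{\nu}$ is normal to
the tangent space.

\emph{Step 2: Change of variables.} Fix $\w\neq\bm{0}$ and put
$\bm{e}=\w/\|\w\|$. Let the columns of $\bm{E}\in\C^{N\times m}$ be an
orthonormal basis of $\w^\perp$. When $\bX^\dagger\w\neq\bm{0}$, we can write
uniquely
\[
\bX=(\sqrt{g}\,\bm{e}+\bm{E}\bm{\xi})\,\bm{r}^\dagger+\bm{E}\bm{Y},\qquad
g>0,\quad\|\bm{r}\|=1,\quad\bm{Y}\bm{r}=\bm{0}.
\]
Here $g\sim\mathcal{G}(n)$, $\bm{\xi}\sim\mathcal{CN}(\bm{0},\bI_m)$ and
$\omega=(\bm{r},\bm{Y})$ are independent. Given $\bm{r}$, the matrix
$\bm{Y}^\dagger$ is a standard Gaussian map from $\C^m$ to
$\bm{r}^\perp\cong\C^{n-1}$. We have
\[
\vv=\bS\w=\|\w\|\,(g\,\bm{e}+\sqrt{g}\,\bm{E}\bm{\xi}),\qquad
\bS=\frac{\vv\vv^\dagger}{\w^\dagger\vv}+\bS_\perp,\qquad
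\bS_\perp=\bm{E}\bm{Y}\bm{Y}^\dagger\bm{E}^\dagger .
\]
Hence $(\vv,\omega)$ are smooth independent coordinates for $\bX$, and the law
of $\omega$ does not depend on $\w$. On the half-hyperplane
$\{\vv:\w^\dagger\vv>0\}$, the density of $\vv$ is
\begin{equation}\label{eq:pn}
p_n(\w,\vv)=\frac{g^{\,n-m-1}\,e^{-g/\rho}}{\pi^m\,\|\w\|^{2m+1}\,\Gamma(n)},
\end{equation}
because $g+\|\bm{\xi}\|^2=g/\rho$.

Split $\mathcal{Y}$ into countably many pieces, each contained in a chart on
which $\bm{E}$ is a smooth function of $\w$. Map $(\y,\omega)$ to the matrix
$\bX$ whose coordinates relative to $\w(\y)$ are $(\vv(\y),\omega)$. This map is
locally Lipschitz in each chart, and almost every $\bX$ has exactly one
preimage.

To find its Jacobian at a point, express the image in the coordinates
$(\bS\w,\omega)$ attached to the value of $\w$ at that point. Varying $\omega$
alone leaves $\bS\w$ fixed and is the identity on $\omega$. Varying $\y$ changes
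$\bS\w$ by
\begin{equation}\label{eq:M}
\mathrm{d}\bS\,\w=\mathrm{d}\vv-\bS\,\mathrm{d}\w=-\bm{M}\,\mathrm{d}\y,\qquad
\bm{M}=\bS\bP+\bI-\bP .
\end{equation}
The derivative is thus block triangular. Since $\bm{M}^T(\ii\w)=\bm{\nu}$, the
matrix $\bm{M}$ maps the tangent space of $\mathcal{Y}$ into the hyperplane
normal to $\ii\w$, with Jacobian $|\det\bm{M}|\,\|\w\|/\|\bm{\nu}\|$. The area
formula for Lipschitz maps \cite[Sec.~3.3]{EG} now gives, for measurable
$H\geq0$,
\begin{equation}\label{eq:KR}
\E_n\{H(\bX)\}=\int_{\mathcal{Y}}p_n(\w,\vv)\,\frac{\|\w\|}{\|\bm{\nu}\|}\,
\E_\omega\{H\,|\det\bm{M}|\}\,\mathrm{d}\sigma(\y).
\end{equation}

In particular, $\hat{\y}$ a.s. avoids any given $\sigma$-null set, and $\bm{M}$
is a.s. nonsingular. By Rademacher's theorem and (\ref{eq:M}), we get
$\mathrm{d}\hw=-\bA(\mathrm{d}\bS\,\hw)$ with $\bA=\bP\bm{M}^{-1}$. Every
$\bm{x}\in\hw^\perp$ occurs as $\mathrm{d}\bS\,\hw$, by taking
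$\mathrm{d}\bX=\bm{x}\hw^\dagger\bX/(\hw^\dagger\hv)$. This justifies
(\ref{eq:d}).

\emph{Step 3: Expansion of the Jacobian.} For real $x$, define
\[
\Delta(x)=\det\big(\bm{M}+(x-1)\bS_\perp\bP\big)
=\det\big(\bm{B}+x\,\bP^{1/2}\bS_\perp\bP^{1/2}\big),\qquad
\bm{B}=\bI-\bP+\bP^{1/2}\frac{\vv\vv^\dagger}{\w^\dagger\vv}\bP^{1/2}.
\]
The second equality uses $\det(\bI+\bm{C}\bm{D})=\det(\bI+\bm{D}\bm{C})$. The
matrix $\bm{B}$ is positive semidefinite and depends only on $\y$. Let
$\lambda_s\geq0$ and $\bm{b}_s$ be its eigenvalues and orthonormal eigenvectors,
chosen measurably, and put $\bm{x}_s=\bm{E}^\dagger\bP^{1/2}\bm{b}_s\in\C^m$.
Expanding in principal minors gives
\begin{equation}\label{eq:minors}
\Delta(x)=\sum_{\mathcal{I}\subseteq\{1,\ldots,2N\}}x^{|\mathcal{I}|}\,
\Big(\prod_{s\notin\mathcal{I}}\lambda_s\Big)\,
\Big\|\bigwedge_{s\in\mathcal{I}}\bm{Y}^\dagger\bm{x}_s\Big\|^2,
\end{equation}
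where the squared norm of the real exterior product is the real Gram
determinant.

All the coefficients are nonnegative. Hence
$\Delta(x)/\Delta(1)=\det(\bI+(x-1)\bA\bS_\perp)$ is a probability generating
function. Given $\bX$, draw $j$ from this distribution. Differentiating at $x=1$
gives $\E\{j\mid\bX\}=2d$. Also $j\leq2\min\{m,n-1\}$, which yields the range of
$d$ stated in Sec.~\ref{sec:form}.

\emph{Step 4: Gaussian volumes.} We claim that, for any
$\bm{x}_1,\ldots,\bm{x}_j\in\C^m$,
\begin{equation}\label{eq:vol}
\E\big\|\bm{Y}^\dagger\bm{x}_1\wedge\cdots\wedge\bm{Y}^\dagger\bm{x}_j\big\|^2
=\sum_{2q+l=j,\ q+l\leq m}a_{q,l}\,Q_{q,l}(n),
\end{equation}
with coefficients $a_{q,l}\geq0$ that do not depend on $n$.

The left side vanishes if the vectors are dependent over $\mathbb{R}$.
Otherwise, up to a constant factor, we may replace them by any real orthonormal
basis of their span. Choose one that puts the skew form
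$\im\bm{x}^\dagger\bm{x}'$ in normal form. It consists of single vectors and of
pairs $(\bm{x},\bm{x}')$ with $\bm{x}^\dagger\bm{x}'=\ii c$ and $0<c\leq1$.
Different blocks are orthogonal over $\C$. In each pair, write
$\bm{x}'=c\,\ii\bm{x}+\sqrt{1-c^2}\,\bm{x}''$, where the last term is absent if
$c=1$. The single vectors and all the $\bm{x}$ and $\bm{x}''$ are then
orthonormal over $\C$. There are at most $m$ of them, and their images under
$\bm{Y}^\dagger$ are independent standard Gaussian vectors in $\C^{n-1}$.

With $\bm{\zeta}=\bm{Y}^\dagger\bm{x}$ and $\bm{\zeta}''=\bm{Y}^\dagger\bm{x}''$,
a pair contributes the factor
\[
c\,\bm{\zeta}\wedge\ii\bm{\zeta}+\sqrt{1-c^2}\,\bm{\zeta}\wedge\bm{\zeta}''.
\]
Expand the product over the pairs. The cross terms in the squared norm have zero
mean, by the symmetries $\bm{\zeta}''\mapsto-\bm{\zeta}''$. We are left with a
convex combination of expected squared volumes. Each is spanned by $q$ pairs
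$(\bm{\zeta},\ii\bm{\zeta})$ and $l$ further independent vectors, with
$2q+l=j$ and $q+l\leq m$.

If $j>2(n-1)$, such a volume vanishes, and so does $Q_{q,l}(n)$. Otherwise, apply
Gram--Schmidt orthogonalization, starting with the pairs. Pair number
$s=0,\ldots,q-1$ contributes the second moment of $\mathcal{G}(n-1-s)$, which is
$(n-1-s)(n-s)$. Further vector number $s=0,\ldots,l-1$ contributes half of the
remaining real dimension, which is $n-1-q-s/2$. The product is $Q_{q,l}(n)$, and
(\ref{eq:vol}) follows.

By (\ref{eq:minors}) and (\ref{eq:vol}),
$\E_\omega\{\Delta(x)\}=\sum_{q,l}c_{q,l}(\y)\,Q_{q,l}(n)\,x^{2q+l}$, where
$c_{q,l}\geq0$ does not depend on $n$. Set
\[
\mathrm{d}\mu_{q,l}=\frac{c_{q,l}(\y)\,\mathrm{d}\sigma(\y)}
{\pi^m\,\|\w\|^{2m}\,\|\bm{\nu}\|\,g^{m+1}}.
\]
Take $H=F(\hw,\hv)\,\Delta(x)/\Delta(1)$ in (\ref{eq:KR}) and compare the
coefficients of $x^j$. This gives (\ref{eq:mix}) summed over the types with
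$2q+l=j$. Given $\bX$ and $j$, draw one of these types with probabilities
proportional to the densities at $(\hw,\hv)$ of the measures
$Q_{q,l}(n)\mu_{q,l}$ with respect to their sum. This proves (\ref{eq:mix}).

\emph{Step 5: Homogeneity.} For a constraint design, replacing $\bX$ by
$\sqrt{\lambda}\,\bX$ changes $(\hw,\hv)$ into $(\hw,\lambda\hv)$. It leaves
$\bA\bS_\perp$ unchanged, and hence also the conditional law of $j$. On the other
hand, we can repeat Steps 2--4 with covariance $\lambda\bI$. In (\ref{eq:pn}),
$e^{-g/\rho}$ becomes $\lambda^{-n-m}e^{-g/(\lambda\rho)}$, and (\ref{eq:vol}) is
multiplied by $\lambda^j$. Comparing the two descriptions gives
\[
\sum_{2q+l=j}Q_{q,l}(n)\Big[\int\varphi(\lambda g,\rho)\,\mathrm{d}\mu_{q,l}
-\lambda^{j-m}\int\varphi(g,\rho)\,\mathrm{d}\mu_{q,l}\Big]=0
\]
for all $n\geq N$ and all continuous $\varphi$ with compact support in
$(0,\infty)\times(0,1]$. The integrals are finite by (\ref{eq:mix}).

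For fixed $j$, the polynomials $Q_{q,j-2q}$ are linearly independent. Indeed, at
$n=q+1/2$ the polynomial with index $q$ does not vanish, while those with a
smaller index do. Thus each bracket is zero. The image of $g^{j-m}\mu_{q,l}$
under $(g,\rho)$ is then invariant under dilations of $g$, so it has the form
$g^{-1}\mathrm{d}g\,\bar{\mu}_{q,l}(\mathrm{d}\rho)$. This is (\ref{eq:hom}).

\section{Proof of Theorem~\ref{thm:df}}\label{app:df}

By (\ref{eq:Q}), the roots of $Q_{q,l}$ can be listed as $z_0,\ldots,z_{j-1}$
with
\begin{equation}\label{eq:roots}
s/2\leq z_s\leq1+s/2.
\end{equation}
If $j\leq2(K-k-1)$, all of them are smaller than $K-k$, and
\[
\frac{Q_{q,l}(K-k)}{Q_{q,l}(K)}=\prod_{s=0}^{j-1}\Big(1-\frac{k}{K-z_s}\Big)
\geq\prod_{s=0}^{j-1}\frac{2K-2-2k-s}{2K-2-s}
=\prod_{s=0}^{2k-1}\frac{2K-2-j-s}{2K-2-s}=\psi_k(j/2).
\]
For larger $j$ the inequality between the two ends still holds, since
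$\psi_k(j/2)=0$. The function $\psi_k$ is convex, being a product of nonnegative,
nonincreasing, convex functions. Apply (\ref{eq:master}) with $n=K-k$, and then
Jensen's inequality given $\bX$. We obtain
\[
\E\{g^{-k}\psi_k(d)\}\leq\E\{g^{-k}\psi_k(j/2)\}\leq\Gamma(K-k)/\Gamma(K),
\]
which is (\ref{eq:moment}).

No alarm is raised when $\gamma_k(d)=0$. Elsewhere we use (\ref{eq:pfa}) and the
inequality $e^{-x}\leq(k/(ex))^k$, valid for $x>0$. This gives
\[
\Pfa\leq\Big(\frac{k}{e\kappa}\Big)^{k}\,\E\{(\gamma_k(d)/g)^k\}\leq\alpha .
\]

For the asymptotic statement we need a bound in the opposite direction. Since
$j\leq2(K-1)$, all the roots are smaller than $K$. The lower bound in
(\ref{eq:roots}) gives
\[
\frac{Q_{q,l}(K+1)}{Q_{q,l}(K)}\geq\prod_{s=0}^{j-1}\frac{2K+2-s}{2K-s}
=\frac{(2K+2)(2K+1)}{(2K+2-j)(2K+1-j)}\geq\Big(\frac{K+1}{K+1-j/2}\Big)^2 .
\]
The last expression is convex in $j$. Put
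$\bar{\gamma}(d)=K(K+1-d)^2/(K+1)^2$ and $U=g/\bar{\gamma}(d)$. Then
(\ref{eq:master}) with $n=K+1$ and Jensen's inequality yield $\E\{U\}\leq1$.

Now let $K-d\to\infty$ in probability. By (\ref{eq:gamma}), both
$\gamma_1(d)/\bar{\gamma}(d)$ and $\gamma_k(d)/\bar{\gamma}(d)$ tend to one in
probability. Fix $\epsilon\in(0,1)$. The event
$\Omega=\{\gamma_1(d)\geq(1-\epsilon)\bar{\gamma}(d)\}$ has probability tending
to one. Using (\ref{eq:moment}) with $k=1$, we find
\[
\E\{(U+U^{-1}-2)\,\mathbf{1}_\Omega\}\leq1+(1-\epsilon)^{-1}-2\Pr\{\Omega\}.
\]
Since $U+U^{-1}-2=(U-1)^2/U$ and $\epsilon$ is arbitrary, $U\to1$ in
probability. Hence $g/\gamma_k(d)\to1$ in probability, and
$\Pfa\to e^{-\kappa}$ by (\ref{eq:pfa}) and bounded convergence.

\section{Necessity of the Extra Snapshot}\label{app:sharp}

Take $\bR=\bI$ and $\mathcal{W}=\{\w:\re w_1=1,\ \re w_2=0\}$, so that
$L=\|\hw\|^{-2}$. Put $n=K-N+2$. Minimizing over $w_3,\ldots,w_N$ replaces $\bS$
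by a $2\times2$ Schur complement $\bm{W}$, which is standard complex Wishart with
$n$ degrees of freedom. For $(w_1,w_2)=(1+\ii y_1,\ii y_2)$, the objective is
\[
W_{11}(1+y_1^2)+W_{22}\,y_2^2+2y_2\,(y_1\re W_{12}-\im W_{12}).
\]
Its minimizer has $y_2=\im W_{12}/[W_{22}-(\re W_{12})^2/W_{11}]$.

By the Bartlett decomposition, $W_{11}=G$, $W_{12}=\sqrt{G}(\xi+\ii\eta)$ and
$W_{22}=G'+\xi^2+\eta^2$. Here $G\sim\mathcal{G}(n)$, $G'\sim\mathcal{G}(n-1)$
and $\xi+\ii\eta\sim\mathcal{CN}(0,1)$ are independent. Hence
\[
y_2^2=\frac{G\,\eta^2}{(G'+\eta^2)^2}=\frac{GB}{G''},
\]
where $G''=G'+\eta^2\sim\mathcal{G}(n-1/2)$, $B=\eta^2/G''$ and $G$ are
independent. Since $L\leq y_2^{-2}$, there is $c>0$ such that
\[
\Pr\{L<\epsilon\}\geq\Pr\{G''<\epsilon\,GB\}\geq c\,\epsilon^{\,n-1/2}
\]
for small $\epsilon$. The RMB law $\mathcal{B}(n,N-1)$ assigns only
$O(\epsilon^n)$ to $(0,\epsilon)$, so $L$ does not dominate it.

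\section{Proof of Proposition~\ref{prop:convex}}\label{app:convex}

For $\w\in\mathcal{W}$ we have
$\inf_{\mathcal{C}_1}\re\w^\dagger\bm{c}\geq1+\sup_{\mathcal{C}_0}\re\w^\dagger\bm{c}$.
An error therefore requires $\re\hw^\dagger\bm{n}\geq1/2$ under $\mathcal{H}_0$,
and $\re\hw^\dagger\bm{n}\leq-1/2$ under $\mathcal{H}_1$. As in
Sec.~\ref{sec:robust}, $\min_{\mathcal{W}}\w^\dagger\bR\w=D^{-2}$. Given $\bX$,
the variable $\re\hw^\dagger\bm{n}$ is thus centered normal with variance
$1/(2D^2L)$. The error probability is at most $\E\{\Phi(-D\sqrt{L/2})\}$, and
Theorem~\ref{thm:rmb} gives the first statement.

For the converse, we may take the two points to be $\pm\bm{e}_1/2$, where
$\bm{e}_1$ is the first coordinate vector. Consider the group of upper
triangular matrices with positive diagonal and first diagonal entry one. It fixes
both points and acts transitively on $\{\bR:(\bR^{-1})_{11}=D^2\}$. It is
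solvable, hence amenable. By the Hunt--Stein theorem \cite[Sec.~8.5]{LR}, any
test can be replaced by an invariant one without increasing either of its two
maximal error probabilities.

Partition $\bm{z}$ and $\bS$ after the first coordinate, and write
$\bS_{22}=\bm{T}\bm{T}^\dagger$ with $\bm{T}$ upper triangular with positive
diagonal. A maximal invariant of the sufficient statistic $(\bm{z},\bS)$ is
\[
z_{1.2}=z_1-\bS_{12}\bS_{22}^{-1}\bm{z}_2,\qquad
s_{1.2}=S_{11}-\bS_{12}\bS_{22}^{-1}\bS_{21},\qquad
\bm{x}=\bm{T}^{-1}\bm{z}_2 .
\]
By the standard conditional representation \cite{KF}, \cite[Sec.~IV]{CDO}, the
law of $(s_{1.2},\bm{x})$ is the same under both hypotheses, and
$B=(1+\|\bm{x}\|^2)^{-1}\sim\mathcal{B}(K-N+2,N-1)$. Given $(s_{1.2},\bm{x})$,
we have $z_{1.2}\sim\mathcal{CN}(\pm1/2,\,1/(D^2B))$. Among invariant tests, the
average of the two error probabilities is therefore minimized by the sign of
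$\re z_{1.2}$. The minimum is $\varepsilon_K(D)$.

\section{Proof of Proposition~\ref{prop:real}}\label{app:real}

The argument of Appendix~\ref{app:mix} applies with the following changes. The
set $\mathcal{Y}$ is now open in $\mathbb{R}^N$, and the Jacobian is
$\det\bm{M}$. Up to a factor not depending on $n$, the density (\ref{eq:pn})
becomes
\[
\frac{g^{\,n/2}\,e^{-g/(2\rho)}}{2^{n/2}\,\Gamma(n/2)}.
\]
A type is just a dimension $j\leq m$. Gram--Schmidt orthogonalization gives
(\ref{eq:vol}) with the single polynomial $Q_j(n)=(n-1)\cdots(n-j)$. Comparing
$K$ with $K+2h$ snapshots, we get
\[
\E_K\{g^h\,Q_j(K+2h)/Q_j(K)\}=2^h\,(K/2)_h .
\]
The ratio $Q_j(n)/Q_m(n)=1/\prod_{s=0}^{m-j-1}(n-m+s)$ satisfies the hypothesis
of Lemma~\ref{lem:V}. Let $V$ be the square of the variable given by the lemma.
The duplication formula for $\Gamma$ then gives
\[
\E\{(gV)^h\}=2^h\Big(\frac{K-m}{2}\Big)_{\!h}\,
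\frac{((K-m+1)/2)_h}{((K+1)/2)_h}.
\]
These are the moments of $\chi^2_{K-N+1}\,\rho_1$, and they determine its law.

For a constraint design, covariance $\lambda\bI$ produces the factor
$\lambda^{j-(n+m)/2}$ in Step~5. The exponent in (\ref{eq:hom}) thus becomes
$m/2-j-1$. Integrating out $g$ gives
\[
\E_K\{\rho^h\,T_j(K+2h)/T_j(K)\}=1,\qquad
T_j(n)=2^{m-j}\,Q_j(n)\,\frac{\Gamma((n+m)/2-j)}{\Gamma(n/2)}.
\]
Lemma~\ref{lem:V} applies to
\[
\frac{T_j(n)}{T_m(n)}=\prod_{s=0}^{m-j-1}\frac{n-m+2s}{n-m+s}.
\]
Let $V'$ be the square of the resulting variable. Then
\[
\E\{(\rho V')^h\}=\frac{T_m(K)}{T_m(K+2h)}=\frac{((K-m+1)/2)_h}{((K+1)/2)_h},
\]
so $\rho V'$ has the law of $\rho_1$. As before, $L\geq\rho$.

Finally, let $\mathcal{W}$ be a hyperplane. Then $\bP$ is the projection onto
its direction space and $\hv$ is normal to it. Hence $j=m$, $V=V'=1$ and
$L=\rho$, which gives equality in both comparisons.

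\end{document}
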